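\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\EE}{{\mathcal E}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{Discrete curvature and Buser's inequality\\ without the heat kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Buser inequality of Klartag, Kozma, Ralli and
Tetali, which bounds the edge boundary of a set in a graph in terms of the
spectral gap and the Bakry--\'Emery curvature. We take the function of
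bounded gradient that is nearest to the signed indicator of the set, and
perturb it in one explicit direction. No heat kernel, differential equation
or integral is involved. The argument covers curvature bounds of either sign
and gives a slightly better constant: $\lambda\le 8h^2$ for graphs of
nonnegative curvature, and in particular for abelian Cayley graphs.
\end{abstract}

\section{Introduction}

A theorem of Riemannian geometry often has several proofs, of which only one
survives the passage to graphs. This has been the case with Buser's
inequality, according to which the spectral gap $\lambda$ of a closed
manifold with nonnegative Ricci curvature is at most a constant times the
square of its Cheeger constant $h$. Buser \cite{Buser82} built a Lipschitz
test function from the distance to a separating hypersurface and estimated it
by volume comparison, an approach which recently led Lai and Sun \cite{LS26}
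to the sharp constant. Ledoux \cite{Ledoux04} used the heat semigroup
instead. His argument sees curvature only through the inequality
$\Gamma_2\ge K\Gamma$ of Bakry and \'Emery \cite{BE85}. That inequality,
written $\Ric\ge K$, makes sense on a graph, and Klartag, Kozma, Ralli and
Tetali \cite{KKRT} followed Ledoux to prove the next theorem, with $16$ in
place of $8$.

\begin{theorem}\label{thm:main}
If a finite connected graph has $\Ric\ge0$, then $\lambda\le 8h^2$.
\end{theorem}

The constant does not depend on the degree. The full result
\cite[Theorem 4.2]{KKRT} allows any bound $\Ric\ge K$, and states that every
set $A$ of vertices satisfies
\begin{equation}\label{eq:KKRT}
|\partial A|\ge\frac12\min\Big\{\sqrt\lambda,\frac{\lambda}{\sqrt{2|K|}}\Big\}
\,|A|\Big(1-\frac{|A|}{|V|}\Big),
\end{equation}
where the second term of the minimum may be omitted if $K\ge0$. We recover
this as well.

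The proof in \cite{KKRT} is a chain of estimates for $P_t=e^{t\Delta}$. One
interpolation along the semigroup compares $\Gamma(P_tf)$ with
$P_t\Gamma(f)$, and a second turns this into a reverse Poincar\'e inequality.
Duality and an integration in time then bound $\|f-P_tf\|_1$. For an
indicator function this norm is rewritten as a quadratic form and expanded in
eigenfunctions, and finally $t$ is chosen. The later proofs for graphs that
we know of keep this plan. Liu and Peyerimhoff \cite{LP} use it for weighted
graphs, lowering $16$ to $(2e/(e-1))^2\approx10$; Shuang Liu \cite{Liu} for
infinite graphs; and M\"unch and Rose \cite{MR} for variable curvature. The
analogues for other notions of discrete curvature \cite{EF,MunchOll} also go
through the semigroup.

Our proof uses none of these estimates. Let $f$ be $1$ on $A$ and $-1$
elsewhere, and suppose that $K=0$. We take the function $u$ nearest to $f$ in
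$\ell^2$ among those with $\Gamma(u)\le\lambda$ at every vertex. If
$\lambda\le\frac12$, which is the only nontrivial case, the definition of
curvature shows that moving $u$ in the direction
\[
\Delta u+(\lambda-\Gamma(u))f
\]
respects the constraint to first order. This move therefore cannot bring $u$
closer to $f$. Writing this out, and applying the Poincar\'e inequality to
$u$, gives the theorem.

The ingredients have precedents. Replacing a set by a Lipschitz function is
Buser's idea. The use of the Laplacian as an admissible direction in a convex
minimization problem goes back to the regularity theory of Brezis and
Stampacchia \cite{BS68}. Closest to our argument is M\"unch's gradient
estimate for the equation $\partial_tu=\Delta u+\Gamma(u)$
\cite[Theorem 2.1]{MunchLY}. There, at a maximum of $\Gamma(u)$, a gradient
term is absorbed into $\Delta\Gamma(u)$ because the increments of $u$ are at
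most $1$. Lemma~\ref{lem:direction} below is a variant of that computation.
What appears to be new is the choice of the extremal problem and of the
direction, and the observation that together they give Buser's inequality.

We fix notation below. Section~\ref{sec:examples} verifies the curvature
hypothesis for abelian Cayley graphs and for the other principal examples of
\cite{KKRT}. Section~\ref{sec:Buser}, which does not depend on it, contains
the whole proof of Theorem~\ref{thm:main} and of \eqref{eq:KKRT}.

\subsection{Preliminaries}

Let $G=(V,E)$ be a locally finite undirected graph, and write $y\sim x$ for
adjacency. Our normalizations are those of \cite{KKRT}: for $f,g:V\to\R$,
\[
\Delta f(x)=\sum_{y\sim x}(f(y)-f(x)),\qquad
\Gamma(f,g)(x)=\frac12\sum_{y\sim x}(f(y)-f(x))(g(y)-g(x)),
\]
and
\[
\Gamma(f)=\Gamma(f,f),\qquad
\Gamma_2(f)=\tfrac12\Delta\Gamma(f)-\Gamma(f,\Delta f).
\]
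Keeping one term of the sum that defines $\Gamma(f)$, we get
\begin{equation}\label{eq:edge}
|f(y)-f(x)|\le\sqrt{2\Gamma(f)(x)}\qquad\text{for }y\sim x.
\end{equation}

\begin{definition}
We write $\Ric(G)\ge K$ if $\Gamma_2(f)\ge K\Gamma(f)$ holds at every vertex,
for every $f:V\to\R$.
\end{definition}

Now let $G$ be finite and connected, with at least two vertices. For
$A\subset V$, let $\partial A$ be the set of edges with exactly one endpoint
in $A$. The Cheeger constant $h$ is the minimum of $|\partial A|/|A|$ over
$0<|A|\le|V|/2$. The Dirichlet form is
\[
\EE(f,g)=\sum_{\{x,y\}\in E}(f(y)-f(x))(g(y)-g(x))
=\sum_V\Gamma(f,g)=-\sum_V f\Delta g .
\]
The spectral gap $\lambda$ is the smallest positive eigenvalue of $-\Delta$.
Equivalently, it is the best constant in the Poincar\'e inequality
\begin{equation}\label{eq:poincare}
\EE(g,g)\ge\lambda\Var(g),\qquad\text{where}\quad
\Var(g)=\sum_Vg^2-\frac1{|V|}\Big(\sum_Vg\Big)^2 .
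\end{equation}

\section{Examples}\label{sec:examples}

The results of this section are known, and are included so that the
application to groups is self-contained. The abelian case is
\cite[Theorem 2.3]{KKRT}, and follows also from \cite{CY96,LY10}. Hermon,
Huang, Pedrotti and Salez \cite{HHPS} showed that invariance of the
generators under conjugation is enough, and that involutions then give
positive curvature.

\subsection{Abelian Cayley graphs}

Let a group act on $V$, and let $S$ be a finite subset of the group, closed
under inversion and conjugation. Join $x$ to $sx$ whenever $s\in S$ and
$sx\ne x$, and assume that each neighbour of $x$ arises from only one $s$.
The Cayley graph of an abelian group, with any finite symmetric set of
generators, is of this form.

\begin{theorem}\label{thm:cayley}
Every such graph has $\Ric\ge0$.
\end{theorem}

\begin{proof}
Put $D_sf(x)=f(sx)-f(x)$, so that $\Delta=\sum_sD_s$ and
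$2\Gamma(f,g)=\sum_sD_sf\,D_sg$. Since $sS=Ss$, each $D_s$ commutes with
$\Delta$. The identity $\frac12\Delta(g^2)-g\Delta g=\Gamma(g)$, applied to
$g=D_sf$ and summed over $s$, now gives
\begin{equation}\label{eq:squares}
\Gamma_2(f)=\frac12\sum_{s\in S}\Gamma(D_sf)
=\frac14\sum_{s,t\in S}(D_tD_sf)^2,
\end{equation}
which is nonnegative.
\end{proof}

\subsection{The hypercube, its slices and the symmetric group}

If $S$ consists of involutions then $D_sD_sf=-2D_sf$, so the terms $t=s$ in
\eqref{eq:squares} add up to $2\Gamma(f)$. Hence the hypercube, and $S_n$
with all transpositions, have $\Ric\ge2$.

Next let the transpositions act on a slice
$\{x\in\{0,1\}^n:\sum_ix_i=r\}$ with $0<r<n$; the case $r=1$ is the complete
graph. Suppose that $s=(ij)$ moves $x$. For each $m\notin\{i,j\}$, exactly
one $t\in\{(im),(jm)\}$ moves $x$. Then $s$ fixes $tx$, so that
$D_tD_sf(x)=-D_sf(x)$. Counting these $n-2$ further terms for each $s$ gives
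$\Ric\ge2+\frac{n-2}2=1+\frac n2$.

As in \cite{KKRT}, the function $f=\dist(x,\cdot)$ shows that these bounds
are exact. In a $d$-regular graph with $T$ triangles on each edge, the pair
$(2\Gamma(f),\Delta f)$ equals $(d,d)$ at $x$ and $(d-T,d-T-2)$ at each
neighbour of $x$. Thus $\Gamma_2(f)(x)=(2+\frac T2)\Gamma(f)(x)$. We have
$T=0$ for the hypercube and for $S_n$, and $T=n-2$ for a slice.

\section{Buser-type inequalities}\label{sec:Buser}

Throughout this section $G$ is finite and connected.

\subsection{A gradient estimate}

Curvature is used only in the following lemma, which provides a direction
compatible with the constraint $\Gamma(u)\le c$.

\begin{lemma}\label{lem:direction}
Suppose that $\Ric(G)\ge-k$. Let $u,f:V\to\R$ satisfy
$\Gamma(u)\le c\le\frac12$ and $|f|\le1$ on $V$, and put
\[
v=\Delta u-ku+(c-\Gamma(u))f .
\]
Then $\Gamma(u,v)(x)\le0$ at every vertex $x$ with $\Gamma(u)(x)=c$.
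\end{lemma}

\begin{proof}
The function $\sigma=c-\Gamma(u)$ is nonnegative and vanishes at $x$. By the
curvature bound,
\[
2\Gamma(u,\Delta u-ku)(x)\le\Delta\Gamma(u)(x)=-\sum_{y\sim x}\sigma(y).
\]
By \eqref{eq:edge}, $u$ changes by at most $1$ along an edge, so
\[
2\Gamma(u,\sigma f)(x)=\sum_{y\sim x}(u(y)-u(x))\,\sigma(y)f(y)
\le\sum_{y\sim x}\sigma(y).
\]
Add the two inequalities.
\end{proof}

\subsection{Spectral gap and isoperimetry}

\begin{theorem}\label{thm:general}
Suppose that $\Ric(G)\ge-k$, where $k\ge0$. Then every $A\subset V$ satisfies
\[
|\partial A|\ge\frac{\lambda}{\sqrt{2(\lambda+k)}}\;
|A|\Big(1-\frac{|A|}{|V|}\Big).
\]
\end{theorem}

\begin{proof}
Let $c=\lambda+k$, and let $f$ be $1$ on $A$ and $-1$ elsewhere. Since
$\Var(f)=4|A|(1-|A|/|V|)$, the claim is that
\begin{equation}\label{eq:goal}
\lambda\Var(f)\le4\sqrt{2c}\,|\partial A| .
\end{equation}
For $c>\frac12$ this follows from \eqref{eq:poincare}, because
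$\EE(f,f)=4|\partial A|$. So assume that $c\le\frac12$.

Let $u$ be a point nearest to $f$, in the Euclidean norm, of the nonempty
closed set
\[
C=\{g\in\R^V:\ \Gamma(g)\le c\text{ on }V\}.
\]
Take $v$ as in Lemma~\ref{lem:direction}, and let $w=v-\delta u$ with
$\delta>0$. At each vertex, either $\Gamma(u)<c$ or
$\Gamma(u,w)\le-\delta c<0$. Since
$\Gamma(u+\varepsilon w)=\Gamma(u)+2\varepsilon\Gamma(u,w)
+\varepsilon^2\Gamma(w)$, it follows that $u+\varepsilon w\in C$ for all
small $\varepsilon>0$. By the choice of $u$ we get $\sum_V(f-u)w\le0$, and
letting $\delta\to0$ gives $\sum_V(f-u)v\le0$. Written out, this is the first
inequality in
\begin{align*}
\EE(f,u)
&\ge\sum_V\Big[\Gamma(u)-k(fu-u^2)+(c-\Gamma(u))(1-fu)\Big]\\
&\ge\sum_V\Big[\Gamma(u)+(\lambda-\Gamma(u))\,\frac{1-u^2}2\Big]\\
&\ge\frac12\,\EE(u,u)+\frac\lambda2\sum_V(1-u^2).
\end{align*}
For the second we replaced $fu$, whose coefficient is nonpositive, by its
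upper bound $(1+u^2)/2$. For the third we dropped the term $u^2\Gamma(u)/2$.

Adding a constant to a function does not take it out of $C$, so the nearest
point $u$ has the same mean as $f$. Hence $\sum_V(1-u^2)=\Var(f)-\Var(u)$,
and \eqref{eq:poincare} applied to $u$ yields
\[
\EE(f,u)\ge\frac\lambda2\Var(f).
\]
On the other hand, only the edges of $\partial A$ contribute to $\EE(f,u)$,
and by \eqref{eq:edge} each contributes at most $2\sqrt{2c}$. This proves
\eqref{eq:goal}.
\end{proof}

\begin{corollary}
If $\Ric(G)\ge K$ for some $K\in\R$, then \eqref{eq:KKRT} holds for every
$A\subset V$. If $K\ge0$, and in particular if $G$ is a Cayley graph of a
finite abelian group, then $\lambda\le8h^2$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:general} with $k=\max\{-K,0\}$. Since
$2(\lambda+k)\le4\max\{\lambda,2k\}$, we obtain \eqref{eq:KKRT}, without the
second term of the minimum when $K\ge0$. If $k=0$ and $|A|\le|V|/2$, the
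theorem gives $|\partial A|\ge\frac12\sqrt{\lambda/2}\,|A|$, which is
Theorem~\ref{thm:main}. Abelian Cayley graphs are covered by
Theorem~\ref{thm:cayley}.
\end{proof}

\end{document}
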